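\documentclass[final,1p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\B}{\mathbb{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\step}[1]{\medskip\noindent{\it #1}\par\medskip}

\begin{document}

\begin{frontmatter}
\title{Extremal functions for Trudinger-Moser inequalities with logarithmic weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calanchi and Ruf showed that a logarithmic weight in the Dirichlet integral raises the critical growth in the radial Trudinger-Moser inequality, up to a double exponential. Extremal functions were known to exist when the power of the logarithm is small. We prove that they exist for every power and in every dimension, including the double exponential endpoint. Both statements follow from a theorem on general radial weights, which need not be monotone. The proof compares the Carleson-Chang level with test functions made of a bubble and a Green function. We compute the first effect of the weight on the bubble, and show that the total gain is positive on average over the scale of concentration.
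\end{abstract}
\end{frontmatter}

\section{Introduction}

Let $\B$ be the unit ball of $\R^N$, $N\geq2$, let $\omega_{N-1}$ be the area of $\partial\B$, and put $N'=N/(N-1)$. By the work of N. Trudinger \cite{Tr} and J. Moser \cite{Mo},
\begin{equation}\label{TM}
\sup_{u\in W_0^{1,N}(\B),\ \|\nabla u\|_N\leq1}\int_\B e^{\alpha|u|^{N'}}dx<\infty
\end{equation}
if and only if $\alpha\leq N\omega_{N-1}^{1/(N-1)}$. For the largest $\alpha$ the functional is not weakly continuous. L. Carleson and A. Chang \cite{CC} proved that the supremum is attained nevertheless. They showed that concentrating sequences cannot do better than
\begin{equation}\label{CClevel}
|\B|\left(1+e^{1+\frac12+\cdots+\frac1{N-1}}\right),
\end{equation}
and they exhibited a function that does. M. Flucher \cite{Fl} and K. Lin \cite{Lin} treated general domains. D. de Figueiredo, J. M. do \'O and B. Ruf \cite{FOR} found an explicit concentrating sequence which approaches (\ref{CClevel}) from above. Uniqueness of extremals is the subject of the recent papers \cite{LS,CZZ}.

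M. Calanchi and B. Ruf \cite{CR1,CR2} discovered that a logarithmic weight changes the critical growth for radial functions. Write $\|u\|_w^N=\int_\B w|\nabla u|^Ndx$, and let $W_w$ be the completion in this norm of the radial functions in $C_0^\infty(\B)$ of finite norm. For $0\leq\beta<1$ set
\begin{equation}\label{data}
w=\Big(\log\frac1{|x|}\Big)^{\beta(N-1)},\qquad \gamma=\frac{N'}{1-\beta},\qquad
\alpha_{N,\beta}=N\Big[(1-\beta)\,\omega_{N-1}^{\frac1{N-1}}\Big]^{\frac1{1-\beta}}.
\end{equation}
They proved that
\begin{equation}\label{CRa}
\sup_{u\in W_w,\ \|u\|_w\leq1}\int_\B e^{\alpha_{N,\beta}|u|^\gamma}dx<\infty .
\end{equation}
At the endpoint $\beta=1$, with $w=(\log(e/|x|))^{N-1}$, they obtained
\begin{equation}\label{CRb}
\sup_{u\in W_w,\ \|u\|_w\leq1}\int_\B \exp\Big(N\exp\big(\omega_{N-1}^{\frac1{N-1}}|u|^{N'}\big)\Big)dx<\infty .
\end{equation}
Neither $\alpha_{N,\beta}$ in (\ref{CRa}) nor the factor $N$ in (\ref{CRb}) can be increased. The restriction to radial functions is essential, because the weights are locally bounded away from the origin.

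Are these suprema attained? P. Roy proved that (\ref{CRa}) has an extremal function when $\beta$ is sufficiently small, first for $N=2$ \cite{Roy1} and then for all $N$ \cite{Roy2}. V. H. Nguyen \cite{Ng} deduced (\ref{CRa}) from (\ref{TM}) by a change of functions, and also obtained extremals for small $\beta$. These arguments perturb the case $\beta=0$. To our knowledge the question has remained open for the other values of $\beta$, and for (\ref{CRb}).

We answer it affirmatively for all $\beta\leq1$ and all $N\geq2$. The scheme is the one that Y. Yang \cite{Yang} used for inequalities of Adimurthi-Druet type; see also \cite{Li,AD}. One bounds the functional along concentrating sequences by a Carleson-Chang estimate. One then exceeds the bound with a bubble joined to a multiple $G/c$ of the Green function, so that the conclusion does not depend on a smallness assumption.

In \cite{Yang} the excess is the term $4\pi\|G\|_2^2/c^2$, beside which all errors are negligible. Here the weight distorts the bubble, and this distortion is not negligible. For (\ref{CRa}) with $N=2$ it has the same order as the Green function term, and for an oscillating weight it has no fixed sign. We therefore compute it exactly to first order, and then average over the scale of concentration. Only two constants survive the averaging, and their signs can be determined. For refined expansions in the unweighted planar problem, see \cite{MM,IMNS}.

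\section{Main Results}

For real $p>1$ we put
$$
p'=\frac p{p-1},\qquad H_p=\int_0^1\frac{1-y^{p-1}}{1-y}\,dy,\qquad \Lambda_p=e^{H_p}.
$$
Thus $H_N=1+\frac12+\cdots+\frac1{N-1}$, and the number (\ref{CClevel}) is $|\B|(1+\Lambda_N)$. Our first theorem also allows negative $\beta$.

\begin{theorem}\label{T1}
Let $N\geq2$ and $\beta<1$, and let $w,\gamma,\alpha_{N,\beta}$ be given by (\ref{data}). The supremum in (\ref{CRa}) is finite and larger than $|\B|(1+\Lambda_N)$. It is attained by a nonnegative, radially nonincreasing $u_0\in W_w$ with $\|u_0\|_w=1$.
\end{theorem}

\begin{theorem}\label{T2}
Let $N\geq2$ and $w=(\log(e/|x|))^{N-1}$. The supremum in (\ref{CRb}) is larger than $e^N|\B|(1+\Lambda_N)$. It is attained by a nonnegative, radially nonincreasing $u_0\in W_w$ with $\|u_0\|_w=1$.
\end{theorem}

The explicit form of the weight plays no role. Let $w=w(r)$, $r=|x|$, be continuous and positive on $(0,1)$. The radial Green function of $-{\rm div}(w|\nabla u|^{N-2}\nabla u)$ with pole at the origin is
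$$
G(r)=\int_r^1\big(\omega_{N-1}w(s)\big)^{-\frac1{N-1}}\frac{ds}s .
$$
We assume that $w$ is locally absolutely continuous on some interval $(0,r_0]$, and that
\begin{equation}\label{W}
G(r)<\infty\ \ (0<r<1),\qquad \lim_{r\to0}G(r)=\infty,\qquad
\int_0^{r_0}\Big(\frac{rw'(r)}{w(r)}\Big)^2\frac{dr}r<\infty .
\end{equation}
For $N=2$, the last condition says that $\log w$ has finite Dirichlet integral near the origin.

\begin{theorem}\label{T3}
Let $N\geq2$, let $w$ satisfy (\ref{W}), and let $\theta>0$. Put $f(s)=\big[G^{-1}(|s|^{N'})\big]^{-\theta}$, where $G^{-1}:[0,\infty)\to(0,1]$ is the inverse function of $G$. Then
\begin{equation}\label{gen}
\frac{\omega_{N-1}}\theta(1+\Lambda_N)<\sup_{u\in W_w,\ \|u\|_w\leq1}\int_\B f(u)\,|x|^{\theta-N}dx<\infty .
\end{equation}
The supremum is attained by a nonnegative, radially nonincreasing function of norm one, and every maximizing sequence is precompact in $W_w$. The supremum becomes infinite if $f$ is replaced by a continuous $\tilde f\geq0$ with $\tilde f(s)/f(s)\to\infty$ as $s\to+\infty$.
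\end{theorem}

For example, let $l_1=\log(e/r)$ and $l_{j+1}=\log(el_j)$. The weight $w=(l_1\cdots l_k)^{N-1}$ has $G=\omega_{N-1}^{-1/(N-1)}\log l_k$. So Theorem \ref{T3} gives a sharp inequality with $(k+1)$-fold exponential growth, together with its extremals. Taking $\theta<N$ gives the versions with a singular measure.

These results come from a statement on the half-line. Let $\lambda$ be continuous and positive on $(0,\infty)$ and locally absolutely continuous on some $[T_0,\infty)$, $T_0>0$. Assume that
\begin{equation}\label{H}
h(t):=\int_0^t\frac{d\xi}{\lambda(\xi)}<\infty\ \ (t>0),\qquad \lim_{t\to\infty}h(t)=\infty,\qquad
\int_{T_0}^\infty\Big(\frac{\lambda'}\lambda\Big)^2dt<\infty .
\end{equation}
Let $\Phi=h^{-1}$. Denote by $X$ the space of locally absolutely continuous functions $v$ on $[0,\infty)$ with $v(0)=0$ and $\|v\|<\infty$, where
$$
\|v\|^p=\int_0^\infty\lambda^{p-1}|v'|^pdt.\qquad\text{Put}\qquad J(v)=\int_0^\infty e^{\Phi(|v|^{p'})-t}dt .
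$$
The map $v\mapsto\lambda^{1/p'}v'$ is an isometry of $X$ onto $L^p(0,\infty)$. A sequence with $\|v_k\|\leq1$ is called {\it concentrating} if $\int_0^T\lambda^{p-1}|v_k'|^pdt\to0$ for every $T>0$.

\begin{theorem}\label{T4}
Let $p>1$, let $\lambda$ satisfy (\ref{H}), and put $M=\sup_{\|v\|\leq1}J(v)$.

{\rm(i)} The largest value of $\limsup J(v_k)$ over concentrating sequences is $1+\Lambda_p$.

{\rm(ii)} $1+\Lambda_p<M<\infty$.

{\rm(iii)} Every maximizing sequence is precompact in $X$, and $M$ is attained by a nonnegative nondecreasing function of norm one.
\end{theorem}

The case $\lambda\equiv1$ is the classical problem of Moser and Jodeit \cite{Mo,Jo}, whose extremals are studied in \cite{CC,HL}. We claim no novelty for it. General inequalities bounding functionals such as $J$ go back to M. Leckband \cite{Le}. The main point of Theorem \ref{T4} is the strict inequality $M>1+\Lambda_p$.

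The last condition in (\ref{H}) cannot simply be dropped. Suppose that $\lambda$ is a constant multiple of $e^t$ on $[T-k,T]$. Put $S=h(T)$ and $v=S^{-1/p}\min(h,S)$, so that $\|v\|=1$. For $T-k+\log p'\leq t\leq T$ we have
$$
v(t)^{p'}\geq S-p'(S-h(t))\geq h(t-\log p').
$$
Hence $J(v)\geq(k-\log p')/p'$, and $M=\infty$ if such intervals exist for all $k$.

We shall use the following inequality, which for integer $p$ is the basic lemma of \cite{CC}. We prove it for all $p$ by the entropy duality familiar from \cite{CL,Be}. A dual approach to the unweighted Moser functional is developed in \cite{LS}.

\begin{lemma}\label{L5}
Let $0\leq\varphi\in L^p(0,\infty)$ and $U(x)=\int_0^x\varphi$. Then
$$
I:=\int_0^\infty e^{p'U(x)-x}dx\leq\Lambda_p\exp\Big((p'-1)\int_0^\infty\varphi^pdx\Big).
$$
\end{lemma}

\begin{proof}
Since $U\leq Cx^{1/p'}$, the probability density $\varrho=e^{p'U-x}/I$ decays exponentially. Let $m(x)=\int_x^\infty\varrho$ and $q=m-m^{p'}$, which is positive for $x>0$. Fubini's theorem and Young's inequality $p'\varphi m\leq(p'-1)\varphi^p+m^{p'}$ give
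$$
\log I=\int_0^\infty(p'\varphi m-m-\varrho\log\varrho)\,dx\leq(p'-1)\int_0^\infty\varphi^pdx-\int_0^\infty(q+\varrho\log\varrho)\,dx .
$$
From $\varrho\log(q/\varrho)\leq q-\varrho$ we get
$$
-\int_0^\infty(q+\varrho\log\varrho)\,dx\leq-1-\int_0^1\log(m-m^{p'})\,dm=-\int_0^1\log(1-m^{p'-1})\,dm .
$$
The substitution $m=y^{p-1}$ and an integration by parts show that the right side is $H_p$.
\end{proof}

Section 3 contains the proof of Theorem \ref{T4}. In Section 4 we return to the ball and deduce Theorems \ref{T1}--\ref{T3}. The letter $C$ denotes constants depending only on $p$ and $\lambda$, and we write $\Lambda=\Lambda_p$.

\section{The one-dimensional problem}

Let $g=\log\lambda$ on $[T_0,\infty)$, and extend $g$ to $\R$ by the constant $\log\lambda(T_0)$. Then $g'\in L^2(\R)$ and
\begin{equation}\label{holderg}
|g(t_2)-g(t_1)|\leq(t_2-t_1)^{1/2}\|g'\|_{L^2(t_1,t_2)}\qquad(t_1<t_2).
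\end{equation}
In particular $\lambda(t+\xi)/\lambda(t)\to1$ as $t\to\infty$, locally uniformly in $\xi$. It follows that
$$
\ell(t):=\lambda(t)h(t)=\int_0^t\frac{\lambda(t)}{\lambda(\xi)}\,d\xi\to\infty\qquad(t\to\infty).
$$

{\it Proof of Theorem \ref{T4}.} The argument has six steps.

\step{Step 1. Sublevel sets and boundedness}

This step is in the spirit of the Adams-Garsia lemma \cite{Ad}. Let $\|v\|\leq1$. By H\"older's inequality,
\begin{equation}\label{holder}
|v(t_2)-v(t_1)|^p\leq\big(h(t_2)-h(t_1)\big)^{p-1}\int_{t_1}^{t_2}\lambda^{p-1}|v'|^pdt\qquad(0\leq t_1<t_2).
\end{equation}
Thus $|v|^{p'}\leq h$. We define
$$
d(t)=1-\frac{|v(t)|^{p'}}{h(t)}\in[0,1],\qquad F(t)=t-\Phi(|v(t)|^{p'})\in[0,t],
$$
so that $J(v)=\int_0^\infty e^{-F}dt$. Put $\eta=(2p)^{-1}(2p')^{-p}<1/2$. We claim that, with $h_i=h(t_i)$,
\begin{equation}\label{two}
\max\{d(t_1),d(t_2)\}\geq\eta\,(1-h_1/h_2)\qquad(0<t_1<t_2).
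\end{equation}
Write $x=1-h_1/h_2$, and suppose that both $d(t_i)$ are less than $\eta x$. By (\ref{holder}), the integral of $\lambda^{p-1}|v'|^p$ over $(0,t_1)$ is at least $(1-\eta x)^{p-1}\geq1-p\eta x$. Also
$$
|v(t_2)|-|v(t_1)|\geq h_2^{1/p'}\big[(1-\eta x)^{1/p'}-(1-x)^{1/p'}\big]\geq\frac{h_2^{1/p'}x}{2p'} .
$$
So the integral over $(t_1,t_2)$ is at least $(2p')^{-p}x=2p\eta x$. The two integrals add up to more than $1$, a contradiction. This proves (\ref{two}).

Fix $b\geq1$, put $R=20b/\eta$, and consider
$$
\mathcal E_b=\Big\{t\geq0:\ t<T_0+R\ \ \text{or}\ \ R\int_{t-R}^{t+R}(g')^2>1\Big\}.
$$
This set is bounded and does not depend on $v$. By Chebyshev's inequality,
$$
|\mathcal E_b|\leq T_0+R+2R^2\|g'\|_2^2.
$$
If $t\notin\mathcal E_b$, then (\ref{holderg}) gives $e^{-1}\leq\lambda(\xi)/\lambda(t)\leq e$ for $|\xi-t|\leq R$, and hence $\ell(t)\geq R/e$. If moreover $F(t)\leq b$, then $|v(t)|^{p'}\geq h(t-b)\geq h(t)-eb/\lambda(t)$. Therefore
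\begin{equation}\label{dsmall}
d(t)\leq\frac{eb}{\ell(t)}<\frac\eta2\qquad\text{on }\{F\leq b\}\setminus\mathcal E_b .
\end{equation}
Let $t_1<t_2$ be two points of this set, and let $i$ be an index at which the maximum in (\ref{two}) is achieved. By (\ref{two}) and (\ref{dsmall}) we have $h_2\leq2h_1$ and
$$
h_2-h_1\leq\frac{d(t_i)h_2}\eta\leq\frac{2eb}{\eta\lambda(t_i)}<\frac R{e\lambda(t_i)} .
$$
If $t_2-t_1\geq R$, the bounds on $\lambda$ near $t_i$ would give $h_2-h_1\geq R/(e\lambda(t_i))$. Hence
\begin{equation}\label{diam}
{\rm diam}\big(\{F\leq b\}\setminus\mathcal E_b\big)\leq R .
\end{equation}
Consequently $|\{F\leq b\}|\leq Cb^2$ for all $b\geq1$. Summing over the sets $\{b+j<F\leq b+j+1\}$, we obtain
\begin{equation}\label{tail}
\int_{\{F>b\}}e^{-F}dt\leq Cb^2e^{-b}.
\end{equation}
In particular $M<\infty$.

\step{Step 2. Sequences that do not concentrate}

Let $\|v_k\|\leq1$, and suppose that $(v_k)$ is not concentrating. We show that a subsequence converges weakly to some $v$ with $J(v_k)\to J(v)$.

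Along a subsequence, $\int_0^T\lambda^{p-1}|v_k'|^pdt\geq\kappa$ for some $T,\kappa>0$, and $v_k\rightharpoonup v$ in $X$. By (\ref{holder}), $v_k\to v$ pointwise and
$$
|v_k(t)|\leq h(T)^{1/p'}+(1-\kappa)^{1/p}h(t)^{1/p'}\qquad(t>T).
$$
Thus the functions $d_k$ associated with $v_k$ have a positive lower bound for large $t$, uniformly in $k$. Since $\ell(t)\to\infty$, (\ref{dsmall}) shows that $\{F_k\leq b\}\subset[0,T_b]$, with $T_b$ independent of $k$. By (\ref{tail}), $\int_{T_b}^\infty e^{-F_k}dt\leq Cb^2e^{-b}$, and Fatou's lemma gives the same bound for $v$. Bounded convergence applies on $[0,T_b]$. Letting $b\to\infty$, we obtain $J(v_k)\to J(v)$.

\step{Step 3. The Carleson-Chang bound}

We prove that every concentrating sequence satisfies
\begin{equation}\label{upper}
\limsup_{k\to\infty}J(v_k)\leq1+\Lambda .
\end{equation}
We may assume that $J(v_k)$ converges. By (\ref{holder}), $v_k\to0$ locally uniformly. So every fixed bounded set contributes at most $1+o(1)$ to $J(v_k)$.

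Fix $b\geq1$. If the sets $\{F_k\leq b\}$ are uniformly bounded, then $\lim J(v_k)\leq1+Cb^2e^{-b}$ by (\ref{tail}). Otherwise, along a subsequence, there are $L_k\to\infty$ with $F_k(L_k)\leq b$. By (\ref{diam}),
$$
\{F_k\leq b\}\subset\mathcal E_b\cup I_k,\qquad I_k=\{t:\ |t-L_k|\leq R,\ F_k(t)\leq b\}.
$$
We drop the index $k$ and write $S=h(L)$, $\ell=\ell(L)$. Introduce the variable $x=\lambda(L)h(t)$ and the function
$$
U(x)=\ell S^{-1/p'}\int_0^t|v'|\,d\xi .
$$
Then $U'(x)=S^{1/p}\lambda(t)|v'(t)|$, so $\int_0^\infty(U')^pdx=\ell\|v\|^p\leq\ell$. Lemma \ref{L5} yields
\begin{equation}\label{local}
\int_0^\infty e^{p'(U-\ell)-(x-\ell)}dx\leq\Lambda .
\end{equation}
Uniformly for $t\in I_k$, we have $x-\ell=t-L+o(1)$ and $dx=(1+o(1))\,dt$. Since $|v|^{p'}=h(t-F)$, we also have
$$
\frac U\ell\geq\Big(\frac{h(t-F)}S\Big)^{1/p'}=1+\frac{t-F-L+o(1)}{p'\ell}.
$$
Hence $-F\leq p'(U-\ell)-(x-\ell)+o(1)$ on $I_k$. By (\ref{local}), $\int_{I_k}e^{-F}dt\leq\Lambda+o(1)$. In both cases $\lim J(v_k)\leq1+\Lambda+Cb^2e^{-b}$, and (\ref{upper}) follows as $b\to\infty$.

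\step{Step 4. Test functions}

Put $a=p-1$. For $\tau\in\R$ define
\begin{equation}\label{bubble}
y=\frac1{1+e^{\tau/a-H_p}},\qquad D=\tau+a\log y=a\big(H_p+\log(1-y)\big),\qquad\rho=y^a(1-y).
\end{equation}
The function $D$ is the standard bubble in a logarithmic variable. Using $y'=-y(1-y)/a$, one checks that
\begin{equation}\label{ident}
D'=y,\qquad\rho=-(y^a)',\qquad e^{p'D-\tau}=\Lambda\rho,\qquad\rho'=(p'y-1)\rho .
\end{equation}
So $\rho$ is a probability density, and $\rho\leq Ce^{-c_0|\tau|}$ with $c_0=\min(1,1/a)$. We write $\av{\varphi}=\int_\R\varphi\rho\,d\tau$. We have $D(+\infty)=aH_p=\int_\R(y-y^p)\,d\tau$. Therefore, as $\ell\to\infty$,
\begin{equation}\label{norm}
D(-\ell)=-\ell+O(e^{-\ell/a}),\qquad\int_{-\ell}^\infty y^pd\tau=\ell+O(e^{-\ell/a}).
\end{equation}

Let $L$ be large, and write $S=h(L)$, $\ell=\ell(L)$ and $Z(\xi)=\lambda(L)(h(L+\xi)-S)$. The map $Z$ takes $[-L,\infty)$ increasingly onto $[-\ell,\infty)$. Define
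$$
v_L(L+\tau)=n_LS^{1/p'}\,\frac{D(Z(\tau))-D(-\ell)}\ell\quad(\tau\geq-L),\qquad
n_L=\Big(\frac1\ell\int_{-\ell}^\infty y^pd\tau\Big)^{-1/p}.
$$
Then $v_L'(t)=n_LS^{-1/p}y(Z(t-L))/\lambda(t)$. It follows that $\|v_L\|=1$ and that $v_L$ concentrates as $L\to\infty$. For bounded $t$, $v_L$ is asymptotic to the multiple $S^{-1/p}h$ of the Green function, while near $t=L$ it is a bubble. By (\ref{norm}), uniformly in $\tau$,
\begin{equation}\label{vL}
v_L(L+\tau)=S^{1/p'}\Big(1+\frac{D(Z(\tau))}\ell+O(e^{-\ell/a})\Big).
\end{equation}

To measure the variation of the weight near $L$, set $\delta=c_0/(32p')$ and
$$
K(\xi)=g(L+\xi)-g(L),\qquad Q_L(\xi)=\int_0^\xi K,\qquad
\mu=\frac1\ell+\frac1L+\Big(\int_\R g'(L+\xi)^2e^{-2\delta|\xi|}d\xi\Big)^{1/2}.
$$
Then $\mu=\mu(L)\to0$ as $L\to\infty$. The Cauchy-Schwarz inequality gives
\begin{equation}\label{KQ}
|K(\xi)|+|Q_L(\xi)|\leq C\mu e^{\delta|\xi|}\qquad(\xi\in\R).
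\end{equation}
Define
$$
\Theta_L(\tau)=\frac{p'(p'-1)}{2\ell}D(\tau)^2+Q_L\big(p'D(\tau)\big)-p'y(\tau)Q_L(\tau).
$$
The aim of this step is to prove that, for all large $L$,
\begin{equation}\label{lower}
J(v_L)\geq1+\Lambda+\Lambda\av{\Theta_L}-C\mu^2 .
\end{equation}

Let $W=W(\tau)=e^{c_0|\tau|/32}$. Every polynomial in $\tau$ is $O(W)$, and $|D(\tau)|\leq|\tau|+|D(0)|$. Hence $|\Theta_L|\leq C\mu W$ on $\R$. We now restrict attention to
$$
|\tau|\leq R_L:=\frac4{c_0}\log\frac1\mu\leq\frac4{c_0}\log L .
$$
There $W\leq\mu^{-1/8}$, so that $\mu W$ and $\mu^2W^3$ tend to zero uniformly. If $|\xi|\leq p'(|\tau|+|D(0)|)+1$, then $L+\xi>T_0$ and $e^{\delta|\xi|}\leq CW$. For such $\xi$ we have $Z'=e^{-K}$, and (\ref{KQ}) gives
\begin{equation}\label{Zexp}
Z'(\xi)=1+O(\mu W),\qquad Z(\xi)=\xi-Q_L(\xi)+O(\mu^2W^3).
\end{equation}
Since $D'$ and $D''$ are bounded,
$$
D(Z(\tau))=D(\tau)-y(\tau)Q_L(\tau)+O(\mu^2W^3).
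$$
Put $\zeta=\lambda(L)\big(v_L(L+\tau)^{p'}-S\big)$. We expand the $p'$-th power of (\ref{vL}), using $1/\ell\leq\mu$ and $\ell e^{-\ell/a}\leq C\mu^2$. With $D$ and $y$ evaluated at $\tau$, the result is
$$
\zeta=p'D-p'yQ_L(\tau)+\frac{p'(p'-1)}{2\ell}D^2+O(\mu^2W^3).
$$
In particular $\zeta=p'D+O(\mu W)$.

By the definition of $Z$, we have $\Phi(v_L(L+\tau)^{p'})=L+Z^{-1}(\zeta)$. The number $\xi_0=\zeta+Q_L(p'D)$ equals $p'D+O(\mu W)$. So $Q_L(\xi_0)=Q_L(p'D)+O(\mu^2W^2)$ by (\ref{KQ}), and $Z(\xi_0)=\zeta+O(\mu^2W^3)$ by (\ref{Zexp}). As $Z'\geq1/2$ within distance $1$ of $p'D$, we conclude that $Z^{-1}(\zeta)=\xi_0+O(\mu^2W^3)$. In other words,
\begin{equation}\label{expo}
\Phi\big(v_L(L+\tau)^{p'}\big)-(L+\tau)=p'D-\tau+\Theta_L(\tau)+O(\mu^2W^3)\qquad(|\tau|\leq R_L).
\end{equation}

We have $\av{W^3}<\infty$ and $\int_{|\tau|>R_L}W\rho\,d\tau\leq C\mu^2$. Thus (\ref{expo}), (\ref{ident}) and the inequality $e^s\geq1+s$ give
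$$
\int_{L-R_L}^{L+R_L}e^{\Phi(v_L^{p'})-t}dt\geq\Lambda+\Lambda\av{\Theta_L}-C\mu^2 .
$$
The interval $(0,L-R_L)$ contributes at least $1-e^{R_L-L}\geq1-C\mu^2$. This proves (\ref{lower}). Since $\av{\Theta_L}=O(\mu)$, part (i) follows from (\ref{upper}) and (\ref{lower}).

\step{Step 5. Two constants}

The average of $\av{\Theta_L}$ over $L$ will involve the numbers
$$
A=\frac{p'(p'-1)}2\av{D^2},\qquad B=\frac12\av{(p')^2D^2-p'y\tau^2}.
$$
We show that
\begin{equation}\label{AB}
A>B>0\qquad\text{for every }p>1 .
\end{equation}
Set
$$
P=\sum_{j\geq1}\frac1{(j+a)^2},\qquad V=\sum_{j\geq1}\Big(\frac1{j^2}-\frac1{(j+a)^2}\Big)=\frac{\pi^2}6-P .
$$
Under the measure $\rho\,d\tau$, the variable $y$ has density $ay^{a-1}$ on $(0,1)$. Hence
$$
\av{y^s(1-y)^z}=\frac{a\,\Gamma(a+s)\Gamma(1+z)}{\Gamma(a+1+s+z)} .
$$
Differentiate the logarithm of this identity at $s=z=0$. We find that $\log(1-y)$ has mean $-H_p$ and variance $V$, that $\log y$ has mean $-1/a$ and variance $1/a^2$, and that their covariance is $-P$. By (\ref{bubble}),
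$$
\av D=0,\qquad\av{D^2}=a^2V,\qquad\av\tau=1,\qquad\av{\tau^2}=a^2V+2a^2P+2 .
$$
The last identity in (\ref{ident}) gives $\av{p'y\tau^2}=\av{\tau^2}-2\av\tau=a^2(V+2P)$. Since $p'a=a+1$, we arrive at
\begin{equation}\label{values}
\begin{gathered}
2A=(a+1)V,\qquad2B=(2a+1)V-2a^2P,\\
2(A-B)=a\Big((2a+1)P-\frac{\pi^2}6\Big).
\end{gathered}
\end{equation}

Let $\chi(x)=x/(2\sinh(x/2))$, which decreases strictly from $1$ to $0$ on $(0,\infty)$. Then
$$
(2a+1)P=(2a+1)\int_0^\infty\frac{xe^{-ax}}{e^x-1}\,dx=2\int_0^\infty e^{-s}\chi\Big(\frac{2s}{2a+1}\Big)ds .
$$
The right side is strictly increasing in $a\geq0$, and it equals $\pi^2/6$ at $a=0$. So
$$
\frac{\pi^2}6<(2a+1)P<2\qquad(a>0).
$$
The lower bound gives $A>B$. The upper bound, together with $V\geq1-(1+a)^{-2}$, gives
$$
2B>\frac{(2a+1)a(a+2)}{(a+1)^2}-\frac{4a^2}{2a+1}=\frac{a(4a^2+5a+2)}{(a+1)^2(2a+1)}>0 .
$$
This proves (\ref{AB}).

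\step{Step 6. Averaging over the scale and existence of extremals}

Suppose that $M\leq1+\Lambda$. By (\ref{lower}),
\begin{equation}\label{contra}
\av{\Theta_L}\leq C\mu(L)^2\qquad\text{for all large }L .
\end{equation}
We integrate this inequality over $T\leq L\leq T'$, with $T$ large and fixed and $T'\to\infty$.

First, $1/\ell=(\log h)'$. Next, for $x\in\R$, (\ref{holderg}) gives
\begin{align*}
\int_T^{T'}\big(g(L+x)-g(L)\big)dL&=\int_0^x\big(g(T'+s)-g(T+s)\big)ds\\
&=x\big(g(T')-g(T)\big)+O(|x|^{3/2}),
\end{align*}
uniformly in $T$ and $T'$. Integration in $x$ yields
$$
\int_T^{T'}Q_L(\xi)\,dL=\frac{\xi^2}2\big(g(T')-g(T)\big)+O(|\xi|^{5/2}).
$$
Take $\xi=p'D(\tau)$ and $\xi=\tau$, and integrate against $\rho$. We obtain
\begin{equation}\label{gain}
\int_T^{T'}\av{\Theta_L}dL=A\log h(T')+B\log\lambda(T')+O(1).
\end{equation}

On the other hand, $g'\in L^2(\R)$ and Fubini's theorem give
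$$
\int_T^{T'}\mu^2dL\leq C+3\int_T^{T'}\frac{dL}{\ell(L)^2}.
$$
Since $\ell\to\infty$ and $A>B$, we can fix $T$ so large that the right side of (\ref{contra}) has integral at most $\frac12(A-B)\log h(T')+O(1)$. Comparing with (\ref{gain}) and using $\lambda h=\ell$, we find
$$
\frac{A-B}2\log h(T')+B\log\ell(T')\leq O(1)\qquad(T'\to\infty).
$$
By (\ref{AB}) both terms tend to $+\infty$. This contradiction proves (ii).

Now let $(v_k)$ be a maximizing sequence. By (ii) and (\ref{upper}) it is not concentrating. By Step 2, a subsequence converges weakly to some $v$ with $\|v\|\leq1$ and $J(v)=M$. As $J(0)=1$, we have $v\neq0$. If $\|v\|<1$, then $J(v/\|v\|)>J(v)$, which is impossible. So $\|v\|=1$, and the convergence is strong because $X$ is uniformly convex. The same argument applies to every subsequence. Finally, $t\mapsto\int_0^t|v'|$ has norm one and dominates $|v|$, so it is also a maximizer. This proves (iii). \hfill$\Box$

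\section{The weighted inequalities on the ball}

{\it Proof of Theorem \ref{T3}.} Take $p=N$ and set
$$
t=\theta\log\frac1r,\qquad v(t)=u(r),\qquad\lambda(t)=\theta\big(\omega_{N-1}w(r)\big)^{\frac1{N-1}} .
$$
Then $h(t)=G(r)$, $\|v\|=\|u\|_w$ and $e^{\Phi(|s|^{N'})}=f(s)$. Moreover
$$
\frac{\lambda'(t)}{\lambda(t)}=-\frac{rw'(r)}{\theta(N-1)w(r)},
$$
so (\ref{W}) implies (\ref{H}). The functions $v\in X$ with $v'\in C_0^\infty(0,\infty)$ are dense in $X$. They correspond to radial functions in $C_0^\infty(\B)$ that are constant near the origin. Hence $u\mapsto v$ is an isometry of $W_w$ onto $X$. In polar coordinates,
$$
\int_\B f(u)|x|^{\theta-N}dx=\frac{\omega_{N-1}}\theta J(v).
$$
So (\ref{gen}), the existence of an extremal and the precompactness all follow from Theorem \ref{T4}.

For the last assertion, consider the functions $v_L$ on $[L-1,L+1]$. They tend to $+\infty$ uniformly there by (\ref{vL}). By (\ref{expo}), this interval contributes at least a fixed positive amount to $J(v_L)$. If $\tilde f/f\to\infty$, the corresponding integrals of $\tilde f$ are therefore unbounded. \hfill$\Box$

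\medskip

{\it Proof of Theorem \ref{T1}.} For the weight in (\ref{data}),
$$
G(r)=\frac{(\log(1/r))^{1-\beta}}{(1-\beta)\,\omega_{N-1}^{1/(N-1)}},\qquad\frac{rw'}w=-\frac{\beta(N-1)}{\log(1/r)} .
$$
Thus (\ref{W}) holds with $r_0=1/2$ for every $\beta<1$. With $\theta=N$ we have $f(s)=e^{\alpha_{N,\beta}|s|^\gamma}$ and $\omega_{N-1}/\theta=|\B|$. Theorem \ref{T3} applies. \hfill$\Box$

\medskip

{\it Proof of Theorem \ref{T2}.} Here
$$
G(r)=\omega_{N-1}^{-\frac1{N-1}}\log\log\frac er,\qquad\frac{rw'}w=-\frac{N-1}{\log(e/r)},
$$
so (\ref{W}) holds again. With $\theta=N$,
$$
f(s)=e^{-N}\exp\Big(N\exp\big(\omega_{N-1}^{\frac1{N-1}}|s|^{N'}\big)\Big).
$$
The conclusion is that of Theorem \ref{T3}, multiplied by $e^N$. \hfill$\Box$

\medskip

Calanchi and Ruf also proved (\ref{CRa}) for the weight $(\log(e/|x|))^{\beta(N-1)}$, $0<\beta<1$. That supremum is attained as well, for a simpler reason. Put $\sigma=(1-\beta)\omega_{N-1}^{1/(N-1)}|s|^{N'}$. For this weight and $\theta=N$,
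$$
\log f(s)=N(1+\sigma)^{\frac1{1-\beta}}-N,\qquad\text{whereas}\qquad\alpha_{N,\beta}|s|^\gamma=N\sigma^{\frac1{1-\beta}} .
$$
Thus $e^{\alpha_{N,\beta}|s|^\gamma}=o(f(s))$ as $|s|\to\infty$. By (\ref{gen}) and Vitali's theorem, the functional is weakly continuous on the unit ball of $W_w$, and so it has a maximizer.

\end{document}
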